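\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Regularity of envelopes with prescribed singularities]{A short proof of the regularity of envelopes with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ross and Witt Nystr\"om on Lipschitz and $C^{1,1}$ regularity of envelopes of positive metrics with a prescribed, exponentially H\"older continuous, singularity type. Both statements come from one inequality between the values of the envelope at three points. We obtain it from translations in coordinate charts and Kiselman's minimum principle. The proof also applies to transcendental big classes, with no nefness assumption.
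\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the regularity of envelopes of positive metrics whose singularities are prescribed. Let $L$ and $F$ be line bundles on a compact connected complex manifold $X$, let $\phi$ be a continuous metric on $L$, and let $\psi$ be a positive singular metric on $F$. To these Ross and Witt Nystr\"om \cite{RWN} attach the \emph{maximal envelope}
\[
\phi_{[\psi]}=\sup\{\gamma\in\PSH(L):\gamma\le\phi\text{ and }\gamma\le\psi+O(1)\}^*,
\]
where the star is upper semicontinuous regularisation. Their main theorem gives the regularity of $\phi_{[\psi]}$, and our purpose is to prove it by elementary means.

We first state the results and describe the method. Sections \ref{sec:prelim} and \ref{sec:envelopes} fix notation and construct a barrier, and the proof is in Section \ref{sec:regularity}. Apart from basic properties of plurisubharmonic functions, the only result it quotes is Kiselman's minimum principle. Section \ref{sec:transcendental} treats transcendental classes.

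\subsection{Regularity}
Throughout, $\psi\in\PSH(F)$ is exponentially H\"older continuous, that is, $e^{\psi}$ is H\"older continuous in local frames. We write $\Sing(\psi)$ for the set where $\psi$ fails to be locally bounded and $\mathbb B_+$ for the augmented base locus. Regularity on an open set is always meant locally.

\begin{theorem}[{\cite[Theorem 1.1]{RWN}}]\label{thm:main}
Let $\phi$ be Lipschitz (resp.\ $C^{1,1}$) on $X$. Then $\phi_{[\psi]}$ is Lipschitz (resp.\ $C^{1,1}$) on $X\setminus(\mathbb B_+(L-F)\cup\Sing(\psi))$.
\end{theorem}

Call the metrics $\gamma$ in the supremum above \emph{candidates}. The base locus serves only to supply a candidate with strictly positive curvature, and what we prove is the following more precise statement.

\begin{theorem}\label{thm:estimate}
Let $\phi$ be Lipschitz (resp.\ $C^{1,1}$) on $X$, and let $\sigma$ be a strictly positive candidate. Then $\phi_{[\psi]}$ is Lipschitz (resp.\ $C^{1,1}$) on $X\setminus\Sing(\sigma)$. In a fixed finite system of charts and frames, its first (resp.\ first and second) derivatives are bounded almost everywhere on this set by $Ce^{C(\phi-\sigma)}$ for some constant $C$.
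\end{theorem}

\subsection{The method}
One would like to bound second differences by showing that $\frac12(\gamma(z+h)+\gamma(z-h))-C|h|^2$ is a candidate whenever $\gamma$ is. This expression makes sense only in a chart, since a change of coordinates does not preserve midpoints. It does, however, preserve the quantity
\[
N(x,y,z)=|x+y-2z|+|x-y|^2
\]
up to a bounded factor. So in each chart we maximise $\frac12(\gamma(x)+\gamma(y))$ over the pairs with $N(x,y,z)\le\delta e^{-t}$, add $\delta t$, and minimise over $t>0$. The result is plurisubharmonic in $z$ by Kiselman's principle.

A bounded factor in $N$ is a bounded shift in $t$, so the functions obtained in different charts agree up to $O(\delta)$. They can therefore be glued with a loss $O(\delta)$ of positivity. The H\"older hypothesis shows that only a fraction $O(\delta)$ of the singularity of $\psi$ is lost. Mixing in a barrier with weight $O(\delta)$ repairs both losses and gives a new candidate. The inequality between this candidate and the envelope is the estimate we need. For the Lipschitz statement one replaces $|x-y|^2$ by $|x-y|$.

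\subsection{Transcendental classes}
The proof of Theorem \ref{thm:estimate} uses no holomorphic sections, so it extends beyond line bundles. For a smooth closed real $(1,1)$-form $\theta$, let $\Amp(\theta)$ be the set of points near which some K\"ahler current $\theta+dd^cv$ is smooth.

\begin{theorem}\label{thm:transcendental}
Let $\theta,\theta'$ be smooth closed real $(1,1)$-forms on $X$, and let $\psi$ be a $\theta'$-plurisubharmonic function with $e^\psi$ H\"older continuous. If $f$ is a Lipschitz (resp.\ $C^{1,1}$) function on $X$, then
\[
\sup\{v\in\PSH(X,\theta):v\le f\text{ and }v\le\psi+O(1)\}^*
\]
is Lipschitz (resp.\ $C^{1,1}$) on $\Amp(\theta-\theta')\setminus\Sing(\psi)$.
\end{theorem}

Taking $\theta'=0$ and $\psi=0$ gives $C^{1,1}$ regularity of the usual envelope on the ample locus of any big class.
\medskip

\noindent{\bf Comparison with other works:}
The proof of Theorem \ref{thm:main} in \cite{RWN} extends one of Berman \cite{Berman}, which goes back to Bedford--Taylor \cite{BT}. It passes to the total space of $L^*$ and uses the Ohsawa--Takegoshi theorem to construct holomorphic vector fields with prescribed decay. It then controls their flows on a non-compact disc bundle, and restores homogeneity by extending from a level set. None of these steps is needed here.

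A second proof, due to McCleerey \cite{McC}, allows transcendental classes but assumes that $\phi$ is smooth, $\psi$ has analytic singularities and $L-F$ is nef. It uses resolution of singularities and the Monge--Amp\`ere estimates of Chu--Tosatti--Weinkove \cite{CTW} for nef and big classes (see \cite{CZ,Tosatti} for K\"ahler classes). For a general big class, the best earlier result we know is the Laplacian bound stated by Berman--Demailly \cite{BD}, whose proof was corrected by Di Nezza--Trapani \cite{DNT}.

These last two papers are the closest to ours in method. From them we take the scheme of forming a Kiselman--Legendre transform, mixing it with a K\"ahler current, and reading off an estimate by comparison with the envelope. They transform an average taken along a version of the exponential map. This requires delicate estimates for the complex Hessian of the average, and it controls only the Laplacian. Our contribution is to use the three-point maximum instead. It is exactly plurisubharmonic in each chart, and it controls the real Hessian.

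The other ingredients are also borrowed. The transform is modelled on Kiselman's attenuation of singularities \cite{Kis79}. Gluing by maxima is the technique of Richberg \cite{Richberg} and Demailly \cite{Dem92}, and suprema over balls in different charts are compared by B\l ocki--Ko\l odziej \cite{BK}. A quantity equivalent to $N$ appears in the semiconcavity estimates of Ishii--Lions \cite{IL}. The choice of $t$ in Lemma \ref{lem:transform}(3) is the one used to show that exponentially H\"older weights are tame \cite{BFJ,RWN}. The passage from second differences to $C^{1,1}$ is as in \cite{BT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Singular metrics}\label{sec:metrics}
Let $n=\dim X$. Fix finitely many holomorphic charts $z_j$, and write
\[
B_j(r)=\{|z_j|<r\},\qquad B_j=B_j(2).
\]
We require that the balls $B_j(1)$ cover $X$, and that each $z_j$ maps its domain onto a ball of radius greater than $3$ about the origin. We fix frames of $L$ and $F$ on these domains. When working in one chart we identify points with their coordinates.

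A metric $\gamma$ on $L$ is then a family of weights $\gamma_j$ with values in $[-\infty,\infty)$ such that
\begin{equation}\label{eq:cocycle}
\gamma_j=\gamma_k+g_{jk}
\end{equation}
on overlaps, where the pluriharmonic functions $g_{jk}$ depend only on the frames. It is \emph{positive}, written $\gamma\in\PSH(L)$, if its weights are plurisubharmonic (psh). We count the constant $-\infty$ as psh. A positive metric $\gamma\not\equiv-\infty$ is \emph{strictly positive} if $dd^c\gamma\ge\omega$ for some smooth positive definite $(1,1)$-form $\omega$.

For $a>0$, the notation $\gamma\le a\psi+O(1)$ means that $\gamma_j\le a\psi_j+C$ on $B_j(3)$ for all $j$ and some constant $C$. The transition terms are bounded on these balls, so it is enough to verify this at each point in one chart, with a uniform $C$.

The hypothesis on $\psi$ is that for some $c,C>0$ and all $j$,
\begin{equation}\label{eq:holder}
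|e^{\psi_j(x)}-e^{\psi_j(y)}|\le C|x-y|^c\qquad\text{for }x,y\in B_j(3).
\end{equation}
In \cite{RWN} the metric $\psi$ is also assumed smooth outside $\Sing(\psi)$, which we will not need. Subtracting a constant from $\psi$ does not change the envelope, so we assume $\psi_j<0$ on $B_j(3)$ for all $j$.

\subsection{Augmented base locus}\label{sec:base}
Let $H$ be an ample line bundle on $X$, with a smooth strictly positive metric $\phi_H$. By definition, $\mathbb B_+(L-F)$ is the stable base locus of $L-F-aH$ for small rational $a>0$. So if $x_0\notin\mathbb B_+(L-F)$, some integral multiple $m(L-F-aH)$ has a section $s$ with $s(x_0)\ne0$. Then
\begin{equation}\label{eq:phiplus}
\phi_+=a\phi_H+m^{-1}\ln|s|^2
\end{equation}
is a strictly positive metric on $L-F$ which is smooth near $x_0$.

This definition, which is the one in \cite{RWN}, presupposes that $X$ is projective. On other manifolds one takes $\mathbb B_+(L-F)$ to be the complement of the ample locus, and then such a $\phi_+$ exists by definition.

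\subsection{Kiselman's minimum principle}
We use the following case of the principle; see \cite{Kis78} or \cite[Chapter I, Theorem 7.5]{Dembook}.

\begin{theorem}[Kiselman]\label{thm:kiselman}
Let $B\subset\mathbb C^n$ be a ball. Suppose $v(z,w)$ is psh on $B\times\{w\in\mathbb C:\re w>0\}$ and independent of $\operatorname{Im}w$. Then $z\mapsto\inf_w v(z,w)$ is psh on $B$.
\end{theorem}

\section{Maximal envelopes}\label{sec:envelopes}

Let $u$ be the pointwise supremum of all candidates, so that $\phi_{[\psi]}=u^*\in\PSH(L)$. The maximum of two candidates is a candidate. Hence, given finitely many points, there is a sequence of candidates converging to $u$ at all of them.

\begin{lemma}\label{lem:reduction}
Theorem \ref{thm:estimate} implies Theorem \ref{thm:main}.
\end{lemma}
\begin{proof}
Let $x_0\notin\mathbb B_+(L-F)\cup\Sing(\psi)$ and take $\phi_+$ as in Section \ref{sec:base}. The weights of $\phi_+$ and $\psi$ are bounded above, so $\sigma=\phi_++\psi-C$ is a candidate for large $C$. It is strictly positive and bounded near $x_0$.
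\end{proof}

From now on we fix a strictly positive candidate $\sigma$. Our barrier is obtained by trading some of its positivity for extra singularity.

\begin{lemma}\label{lem:barrier}
There are a metric $\rho$ on $L$ and a number $\eta\in(0,1)$ such that
\begin{enumerate}
\item $\rho_j-\eta|z_j|^2$ is psh on $B_j$ for all $j$;
\item $\rho\le(1+\eta)\psi+O(1)$;
\item $0\le\phi-\rho\le2(\phi-\sigma)+O(1)$.
\end{enumerate}
In particular $\rho$ is a candidate, so $\rho\le u\le\phi$.
\end{lemma}
\begin{proof}
Choose a smooth metric $\phi_F\ge\psi$ on $F$ and put $\rho=\sigma+a(\psi-\phi_F)$. Since $dd^c\rho\ge dd^c\sigma-a\,dd^c\phi_F$, we can fix $a\in(0,1)$ so small that $\rho$ is strictly positive. Then (1) and (2) hold for all sufficiently small $\eta\le a$. For (3), note that $\rho\le\sigma\le\phi$, and that $\sigma\le\psi+O(1)$ gives $\phi_F-\psi\le\phi-\sigma+O(1)$.
\end{proof}

\section{Regularity of maximal envelopes}\label{sec:regularity}

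We treat the two cases of Theorem \ref{thm:estimate} together. Put $p=1$ in the Lipschitz case and $p=2$ in the $C^{1,1}$ case.

\subsection{Three-point differences}
For $x,y,z\in\mathbb C^n$ and a function $f$, set
\[
N(x,y,z)=|x+y-2z|+|x-y|^p,\qquad
\D f(x,y,z)=\frac{f(x)+f(y)}2-f(z).
\]
We write $N_j$ for $N$ computed in the chart $z_j$. If $N\le1$ then
\begin{equation}\label{eq:close}
\max\{|x-z|,|y-z|\}\le\tfrac12(N+N^{1/p})\le N^{1/2}.
\end{equation}
In particular, $z\in B_j$ and $N_j\le1$ imply $x,y\in B_j(3)$.

\begin{lemma}\label{lem:calculus}
There is a constant $A>1$ such that the following hold whenever $z\in B_j$ and $N_j=N_j(x,y,z)\le1/A$.
\begin{enumerate}
\item $\D\phi_j\le AN_j$.
\item Both $e^{\psi_j(x)}$ and $e^{\psi_j(y)}$ are at most $e^{\psi_j(z)}+AN_j^{1/A}$.
\item If also $z\in B_k$, then $x,y\in B_k(3)$, $N_k\le AN_j$ and $\D g_{jk}\le AN_j$.
\end{enumerate}
\end{lemma}
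\begin{proof}
Let $f$ be a Lipschitz map on a ball containing $x,y,z$, with Lipschitz derivative if $p=2$. With $m=(x+y)/2$ we have
\begin{equation}\label{eq:taylor}
|\D f|\le\Big|\frac{f(x)+f(y)}2-f(m)\Big|+|f(m)-f(z)|\le C_fN,
\end{equation}
where $C_f$ depends only on these Lipschitz constants. Taking $f=\phi_j$ gives (1). Statement (2) follows from \eqref{eq:holder} and \eqref{eq:close} once $A\ge\max\{C,2/c\}$.

For (3), the compact set $\overline{B_j}\cap\overline{B_k}$ lies in the open set $B_j(3)\cap B_k(3)$. For large $A$, the latter therefore contains the closed $z_j$-ball of radius $A^{-1/2}$ about $z$, and this ball contains $x$ and $y$. On $B_j(3)\cap B_k(3)$ both $g_{jk}$ and the coordinate change $G=z_k\circ z_j^{-1}$ have bounded first and second derivatives. Apply \eqref{eq:taylor} to each of them, and use $N_k=2|\D G|+|G(x)-G(y)|^p$.
\end{proof}

\subsection{A local Legendre transform}

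\begin{definition}\label{def:transform}
Let $\gamma$ be a candidate and $0<\delta<\eta/A$. For $z\in B_j$ and $t>0$, set
\begin{align*}
M_j(z,t)&=\max\Big\{\frac{\gamma_j(x)+\gamma_j(y)}2:N_j(x,y,z)\le\delta e^{-t}\Big\},\\
T_j(z)&=\inf_{t>0}\{M_j(z,t)+\delta t\}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:transform}
These functions have the following properties.
\begin{enumerate}
\item $T_j$ is psh on $B_j$.
\item $T_j\le\phi_j+A\delta$.
\item $T_j\le(1-A\delta)\psi_j+O(1)$, where the constant may depend on $\gamma$.
\item $T_j\le T_k+g_{jk}+A\delta$ on $B_j\cap B_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K$ be the compact set of $(a,b)\in\mathbb C^n\times\mathbb C^n$ with $|2b|+|2a|^p\le\delta$. For any $w\in\mathbb C$ with $\re w=t$, the pairs in the definition of $M_j(z,t)$ are exactly
\[
x=z+e^{-w}b+e^{-w/p}a,\qquad y=z+e^{-w}b-e^{-w/p}a,\qquad(a,b)\in K.
\]
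The function $\frac12(\gamma_j(x)+\gamma_j(y))$ is psh in $(z,w)$ and upper semicontinuous in $(z,w,a,b)$. Its maximum $M_j(z,\re w)$ over $K$ is therefore upper semicontinuous, and hence psh. Now apply Theorem \ref{thm:kiselman}.

(2) Since $\gamma\le\phi$, Lemma \ref{lem:calculus}(1) gives $M_j(z,t)\le\phi_j(z)+A\delta$. Let $t\to0$.

(3) We have $\gamma_j\le\psi_j+C$ for some $C$, so Lemma \ref{lem:calculus}(2) gives
\[
M_j(z,t)\le\ln\big(e^{\psi_j(z)}+Ae^{-t/A}\big)+C.
\]
If $\psi_j(z)$ is finite, the choice $t=-A\psi_j(z)>0$ yields
\[
T_j(z)\le(1-A\delta)\psi_j(z)+\ln(1+A)+C.
\]
Otherwise, letting $t\to\infty$ yields $T_j(z)=-\infty$, because $\delta<1/A$.

(4) If $N_j\le\delta e^{-t}/A$, then $N_k\le\delta e^{-t}$ and $\D g_{jk}\le\delta$ by Lemma \ref{lem:calculus}(3). Using \eqref{eq:cocycle} we get
\[
M_j(z,t+\ln A)\le M_k(z,t)+g_{jk}(z)+\delta.
\]
Add $\delta(t+\ln A)$ to both sides, take the infimum over $t>0$, and use $1+\ln A\le A$.
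\end{proof}

\subsection{The three-point estimate}
Define a function $R\colon X\to(0,\infty]$ by
\[
R=A\big(6+\eta^{-1}(\phi-\rho)\big).
\]
It depends on neither $\gamma$ nor $\delta$. By Lemma \ref{lem:barrier}(3) it is locally bounded on $X\setminus\Sing(\sigma)$, and for some constant $C$,
\begin{equation}\label{eq:R}
e^{2R}\le Ce^{C(\phi-\sigma)}.
\end{equation}

\begin{lemma}\label{lem:gluing}
For every candidate $\gamma$ and every $0<\delta<\eta/A$ we have
\[
T_j\le u_j+R\delta\quad\text{on }B_j\setminus\Sing(\sigma).
\]
\end{lemma}
\begin{proof}
Put $\epsilon=A\delta/\eta\in(0,1)$, and consider the psh function
\[
\tau_j=(1-\epsilon)T_j+\epsilon\big(\rho_j-\eta|z_j|^2\big)-A\delta
\]
on $B_j$. By Lemma \ref{lem:transform}(2) and $\rho\le\phi$ we have $\tau_j\le\phi_j$. By Lemmas \ref{lem:transform}(3) and \ref{lem:barrier}(2) we have $\tau_j\le\psi_j+O(1)$, since $\psi_j<0$ and
\[
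(1-\epsilon)(1-A\delta)+\epsilon(1+\eta)=1+\epsilon A\delta\ge1.
\]

Regard $\tau_j$ as the weight of a metric on $L|_{B_j}$. At each point of $X$, let $\tilde\gamma$ be the largest of those of these metrics that are defined there. We claim that $\tilde\gamma$ is positive. By Lemma \ref{lem:transform}(4) and $\epsilon\eta=A\delta$,
\[
\tau_j\le\tau_k+g_{jk}+A\delta\big(1+|z_k|^2-|z_j|^2\big)\quad\text{on }B_j\cap B_k.
\]
Every point lies in some $B_k(1)$, so the indices $j$ with $|z_j|^2>2$ at that point can be dropped from the maximum. If $x_0\notin B_j$, then a neighbourhood of $x_0$ misses the compact set $\{|z_j|^2\le2\}$. Thus near any point $x_0$ the maximum may be taken over the fixed set of indices $\{j:x_0\in B_j\}$, which proves the claim.

So $\tilde\gamma$ is a candidate, and therefore $\tau_j\le u_j$ on $B_j$. Since $|z_j|^2<4$, this gives
\[
(1-\epsilon)T_j\le u_j-\epsilon\rho_j+5A\delta\quad\text{on }B_j\setminus\Sing(\sigma).
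\]
Adding the inequality $\epsilon T_j\le\epsilon\phi_j+A\delta$ from Lemma \ref{lem:transform}(2) completes the proof.
\end{proof}

\begin{proposition}\label{prop:threepoint}
Let $z\in B_j\setminus\Sing(\sigma)$ and suppose $N_j(x,y,z)<(\eta/A)e^{-R(z)-1}$. Then
\begin{equation}\label{eq:threepoint}
\frac{u_j(x)+u_j(y)}2-u_j(z)\le e^{2R(z)}N_j(x,y,z).
\end{equation}
\end{proposition}
\begin{proof}
Write $R=R(z)$ and $N=N_j(x,y,z)$, and note that $u_j(z)\ge\rho_j(z)$ is finite. We may assume $N>0$, since otherwise $x=y=z$. Take
\[
\delta=e^{R+1}N<\eta/A,
\]
and let $\gamma$ be any candidate. For $t\le R+1$ the pair $(x,y)$ is allowed in the definition of $M_j(z,t)$. For $t\ge R+1$ we use the pair $(z,z)$, which is always allowed. Together with Lemma \ref{lem:gluing} this gives
\[
\min\Big\{\frac{\gamma_j(x)+\gamma_j(y)}2,\ \gamma_j(z)+(R+1)\delta\Big\}\le T_j(z)\le u_j(z)+R\delta.
\]
Let $\gamma$ run through a sequence of candidates converging to $u$ at $x$, $y$ and $z$. The second entry of the minimum eventually exceeds $u_j(z)+R\delta$, so the bound holds for the first entry. In the limit,
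\[
\D u_j(x,y,z)\le R\delta=Re^{R+1}N\le e^{2R}N.\qedhere
\]
\end{proof}

\subsection{Proof of Lipschitz regularity}
Let $V$ be a ball that is relatively compact in $B_j\setminus\Sing(\sigma)$. As $R$ is bounded on $V$, inequality \eqref{eq:threepoint} holds for all $z\in V$ once $N_j$ is less than a constant depending only on $V$. Taking $y=x$ gives
\[
u_j(x)-u_j(z)\le2e^{2R(z)}|x-z|
\]
for all sufficiently close $x,z\in V$. Exchanging $x$ and $z$ shows that $u_j$ is Lipschitz on $V$, with $|\nabla u_j|\le2e^{2R}$ almost everywhere.

In particular $u$ is continuous on the open set $X\setminus\Sing(\sigma)$, so it equals $u^*=\phi_{[\psi]}$ there. This argument is valid for both values of $p$. With \eqref{eq:R}, it proves the first-order assertions of Theorem \ref{thm:estimate}.

\subsection{Proof of $C^{1,1}$ regularity}
Now let $p=2$. Taking $x=z+h$ and $y=z-h$ in \eqref{eq:threepoint} gives
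\[
u_j(z+h)+u_j(z-h)-2u_j(z)\le8e^{2R(z)}|h|^2
\]
for all $z\in V$ and all $h$ smaller than a constant depending only on $V$. Let $\chi_s$ be a standard mollifier, and put $v=u_j*\chi_s$ on a smaller ball. Convolving the inequality and letting $h$ tend to zero along each direction shows that the real Hessian of $v$ satisfies
\[
\nabla^2v(h,h)\le8\,(e^{2R}*\chi_s)\,|h|^2\qquad\text{for all }h\in\mathbb C^n.
\]
Since $u=\phi_{[\psi]}$ on $V$, the function $v$ is psh, which means that
\[
\nabla^2v(h,h)\ge-\nabla^2v(ih,ih).
\]
Hence $\|\nabla^2v\|\le8\,e^{2R}*\chi_s$. Letting $s\to0$, we find that the distributional Hessian of $u_j$ is a function with $\|\nabla^2u_j\|\le8e^{2R}$ almost everywhere on $V$. So $\phi_{[\psi]}$ is $C^{1,1}$ on $X\setminus\Sing(\sigma)$, and \eqref{eq:R} gives the stated bound. This proves Theorem \ref{thm:estimate} and, by Lemma \ref{lem:reduction}, Theorem \ref{thm:main}.\qed

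\section{Transcendental classes}\label{sec:transcendental}

\begin{proof}[Proof of Theorem \ref{thm:transcendental}]
In the proof of Theorem \ref{thm:estimate}, the bundles $L$ and $F$ entered only through the rule \eqref{eq:cocycle} for their weights. We never used that the transition terms come from holomorphic frames.

Choose smooth potentials $h_j$ of $\theta$ on the coordinate balls and put $g_{jk}=h_j-h_k$. The families satisfying \eqref{eq:cocycle} are then exactly those of the form $h_j+v$ with $v$ a function on $X$, and the positive ones correspond to $v\in\PSH(X,\theta)$. Do the same for $\theta'$, with potentials $h_j'$. The weights $h_j+f$ have the regularity of $f$, and the weights $h_j'+\psi$ satisfy \eqref{eq:holder}. So Theorem \ref{thm:estimate} holds for these data, with the same proof.

Finally, let $x_0\in\Amp(\theta-\theta')\setminus\Sing(\psi)$, and choose a K\"ahler current $\theta-\theta'+dd^cv_+$ that is smooth near $x_0$. For large $C$, the function $v_++\psi-C$ defines a strictly positive candidate that is bounded near $x_0$. The envelope therefore has the asserted regularity near $x_0$.
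\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{Berman} R. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. \textbf{131} (2009), 1485--1524.

\bibitem{BD} R. Berman and J.-P. Demailly, \emph{Regularity of plurisubharmonic upper envelopes in big cohomology classes}, in Perspectives in analysis, geometry, and topology, Progr. Math. \textbf{296}, Birkh\"auser, 2012, 39--66; arXiv:0905.1246.

\bibitem{BK} Z. B\l ocki and S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 449--494.

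\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{$C^{1,1}$ regularity for degenerate complex Monge--Amp\`ere equations and geodesic rays}, Comm. Partial Differential Equations \textbf{43} (2018), 292--312; arXiv:1707.03660.

\bibitem{CZ} J. Chu and B. Zhou, \emph{Optimal regularity of plurisubharmonic envelopes on compact Hermitian manifolds}, Sci. China Math. \textbf{62} (2019), 371--380; arXiv:1702.05230.

\bibitem{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{Dembook} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DNT} E. Di Nezza and S. Trapani, \emph{The regularity of envelopes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024); arXiv:2110.14314.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

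\bibitem{Kis78} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{Kis79} C. O. Kiselman, \emph{Densit\'e des fonctions plurisousharmoniques}, Bull. Soc. Math. France \textbf{107} (1979), 295--304.

\bibitem{McC} N. McCleerey, \emph{Envelopes with prescribed singularities}, J. Geom. Anal. \textbf{30} (2020); arXiv:1807.05817.

\bibitem{Richberg} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem{RWN} J. Ross and D. Witt Nystr\"om, \emph{Envelopes of positive metrics with prescribed singularities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 687--727; arXiv:1210.2220.

\bibitem{Tosatti} V. Tosatti, \emph{Regularity of envelopes in K\"ahler classes}, Math. Res. Lett. \textbf{25} (2018), 281--289; arXiv:1702.05015.

\end{thebibliography}

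\end{document}
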